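\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[left=2.2cm,right=2.2cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}^2}
\newcommand{\I}{\mathbb{I}_2}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A short proof of the global well-posedness of the Voigt-regularised elastic-viscous-plastic sea-ice model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boutros, Liu, Thomas and Titi proved that the elastic-viscous-plastic (EVP) sea-ice model, with a Voigt term in the stress equation, is globally well-posed in $H^2\times H^3$. We give a short proof of their theorem. In the larger space $W^{1,4}\times W^{2,4}$ the model is a locally Lipschitz ordinary differential equation. Its solutions are global by the energy estimate and one further differential inequality, and their $H^2\times H^3$ regularity follows by comparing a solution with its own translates. The proof needs no Galerkin scheme, no smoothing of the strain rate, no compactness argument and no $H^2\times H^3$ energy estimate. It also allows a wider range of water turning angles, and replaces the triple-exponential bound by a double-exponential one.
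\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 35Q86 (primary), 34G20, 35A01, 35A02, 35B65, 86A40 (secondary)

\section{Introduction}

\subsection{Formulation of the Voigt-EVP model}

Large-scale sea-ice drift is usually described by the viscous-plastic rheology of Hibler \cite{hibler}. Hunke and Dukowicz \cite{hunke} relaxed Hibler's constitutive law to an evolution equation for the stress, and the resulting elastic-viscous-plastic (EVP) model is widely used in climate simulations. Boutros, Liu, Thomas and Titi \cite{BLTT} observed that a one-dimensional version of this model is formally linearly ill-posed. They added a Voigt term to the stress equation and showed that the regularised system is globally well-posed. Our aim is a simpler proof of that result.

On the flat torus $\T=(\mathbb R/\mathbb Z)^2$, the Voigt-EVP system for the velocity $u$ and the stress tensor $\sigma$ reads
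\begin{subequations}\label{sys}
\begin{gather}
\partial_t u=\nabla\cdot\sigma+\mathcal T_a+\mathcal T_w+\Omega u^\perp-g\nabla H_0,\\
\frac1{\mathcal E}\partial_t(\sigma-\alpha^2\Delta\sigma)
+|D(u)|\Big[\frac4P\Big(\sigma-\frac12\Tr\sigma\,\I\Big)+\frac1{2P}\Tr\sigma\,\I+\frac12\I\Big]=D(u),\label{stress}\\
u|_{t=0}=u_0,\qquad \sigma|_{t=0}=\sigma_0.
\end{gather}
\end{subequations}
Here $D(u)=\frac12[\nabla u+(\nabla u)^\top]$, $u^\perp=(-u_2,u_1)^\top$, and $|\cdot|$ is the Euclidean norm of a vector or tensor. The wind and ocean stresses are
\begin{equation}\label{drag}
\mathcal T_a=c_a\rho_aB_\phi(U_a),\qquad \mathcal T_w=c_w\rho_wB_\theta(U_w-u),\qquad
B_\vartheta(v)\coloneqq|v|\,(v\cos\vartheta+v^\perp\sin\vartheta).
\end{equation}
The wind $U_a$, the ocean current $U_w$ and the sea surface height $H_0$ are given functions. The \emph{parameters} of the system are the constants $\mathcal E,\alpha,P,c_a,\rho_a,c_w,\rho_w>0$ and $\Omega,g,\phi,\theta\in\mathbb R$. A \emph{strong solution} on $[0,T]$ is a pair $(u,\sigma)\in C([0,T];H^2\times H^3)$ which takes the initial values and satisfies the equations in the sense of distributions.

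\subsection{The main result of this paper}

\begin{theorem}\label{main}
Let $T>0$ and $\cos\theta\ge\frac13$. Let $u_0\in H^2(\T)$, let $\sigma_0\in H^3(\T)$ be symmetric, and let $U_a,U_w,\nabla H_0\in C([0,T];H^2(\T))$, with all of these norms at most $M$. Then system \eqref{sys} has a unique strong solution on $[0,T]$. The tensor $\sigma$ is symmetric, and
\begin{equation}\label{mainbound}
\begin{gathered}
\norm{u}_{C([0,T];H^2)}+\norm{\sigma}_{C([0,T];H^3)}
+\norm{\partial_tu}_{L^\infty((0,T);H^2)}+\norm{\partial_t\sigma}_{L^\infty((0,T);H^3)}\\
\le\exp\big(\exp(C(1+T)^4)\big),
\end{gathered}
\end{equation}
where $C$ depends only on $M$ and the parameters. On the set of such initial data, the solution map is Lipschitz continuous from $H^1\times H^2$ to $C([0,T];H^1\times H^2)$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.2]{BLTT}. That result assumes $\theta\in[0,\frac\pi4]$ and $U_a,U_w,H_0\in C([0,T];H^4)$, and gives the bound $C'\exp(\exp(\exp(C'T)))$. For a suitable $C'$ this bound follows from \eqref{mainbound}: the right-hand side of \eqref{mainbound} is bounded for $T\le1$, and $C(1+T)^4\le e^{C'T}$ for $T\ge1$.
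\end{remark}

The proof rests on the choice of phase space. The space $H^2\times H^3$ is too small for the Picard theorem, because the absolute value in $|D(u)|$ is not locally Lipschitz on $H^1$. The space $H^1\times H^2$ is too large, because the quadratic drag does not map $H^1$ into itself. Both obstacles disappear in the intermediate space $W^{1,4}\times W^{2,4}$. There a single Lipschitz estimate (Lemma \ref{lipschitz}) gives local existence, uniqueness and stability. Applied to a solution and its translate, the same estimate gives the $H^2\times H^3$ regularity. Each nonlinearity is therefore handled at its lowest order: the strain rate is never differentiated, and the drag is differentiated only once.

\subsection{Overview of the literature}

\subsubsection*{The mathematical analysis of sea-ice models}
Local strong solutions of regularised Hibler models were constructed in \cite{LTT,BDHH}. Global weak or variational solutions of the Hibler momentum equation were obtained in \cite{DD,DGH,schneider}. The EVP model with the Voigt term in the momentum equation, which is a different system from \eqref{sys}, is treated in \cite{BLTT2}.

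To our knowledge, the only earlier proof for system \eqref{sys} is the one in \cite{BLTT}. It replaces $|D(u)|$ by $\sqrt{|D(u)|^2+\epsilon^2}$ and sets up a Galerkin scheme. It then derives energy estimates at three levels of regularity, two of which are closed by a logarithmic Gr\"onwall inequality. Both approximations are removed by compactness, and uniqueness is proved by separate estimates.

\subsubsection*{Sources of the method}
We keep the following ideas from \cite{BLTT}: the shift of the stress by $\frac P2\I$ with the resulting energy estimate, the favourable sign of the differentiated drag, and the control of the stress in $L^\infty$ by the inequality of Br\'ezis and Gallou\"et \cite{BG}. The monotonicity of the drag for $\theta\in[0,\frac\pi4]$ is also proved in \cite[Lemma 7]{DD}. Inviscid Voigt models of fluids were solved as ordinary differential equations in a function space by Cao, Lunasin and Titi \cite{CLT} and by Larios and Titi \cite{LT}. Gaining a derivative from translations is the classical method of difference quotients, and our use of it for a flow is in the spirit of Ebin and Marsden \cite{EM}. What is new here is the choice of phase space and the resulting shortening of the argument. No result of the papers just mentioned is assumed below.

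\smallskip

Section \ref{sec:prelim} collects the tools. Section \ref{sec:global} constructs the global solution in $W^{1,4}\times W^{2,4}$, and Section \ref{sec:proof} deduces Theorem \ref{main}. Section \ref{sec:discussion} records two extensions.

\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes constants that depend only on $M$ and the parameters, and $a\lesssim b$ means $a\le Cb$. Besides Gr\"onwall's inequality and the chain rule for Sobolev functions, we use four textbook facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{sobolev} \emph{Sobolev embeddings.} On $\T$ one has $H^1\subset L^4$ and $W^{1,4}\subset L^\infty$.

\item\label{elliptic} \emph{Elliptic regularity.} The operator $A\coloneqq\mathcal E^{-1}(1-\alpha^2\Delta)$ is an isomorphism from $W^{2,p}$ onto $L^p$ for $p=2,4$. For $p=2$ this follows from Parseval's identity. For $p=4$ it follows from the Calder\'on--Zygmund estimate $\norm w_{W^{2,4}}\lesssim\norm{Aw}_{L^4}+\norm w_{L^4}$ \cite[Theorem 9.11]{GT}, the bound $\norm w_{L^4}\lesssim\norm w_{H^2}\lesssim\norm{Aw}_{L^2}$, and the density of trigonometric polynomials.

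\item\label{quotients} \emph{Difference quotients} \cite[Section 5.8.2]{evans}. Write $w^h(x)=w(x+h)$. A function $w\in H^k$ lies in $H^{k+1}$ if and only if
\[
\norm w_{H^k}+\sup_{h\neq0}|h|^{-1}\norm{w^h-w}_{H^k}
\]
is finite, and this quantity is an equivalent norm on $H^{k+1}$.

\item\label{picard} \emph{The Picard theorem} \cite[Chapter 6, Theorem 1.4]{pazy}. Let $X$ be a Banach space. Let $\Phi:[0,T]\times X\to X$ be continuous, and Lipschitz in the second variable on bounded sets, uniformly in time. Then the problem $z'=\Phi(t,z)$, $z(0)=z_0$ has a unique maximal $C^1$ solution. If this solution is bounded, it is defined on all of $[0,T]$.
\end{enumerate}

We need the Br\'ezis--Gallou\"et inequality in the following form.

\begin{lemma}\label{BG}
For $w\in H^2(\T)$ and every real $N\ge1$,
\[
\norm w_{L^\infty}\lesssim\sqrt N\,\norm w_{H^1}+e^{-N}\norm w_{H^2}.
\]
\end{lemma}

\begin{proof}
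Split the sum in $\norm w_{L^\infty}\le\sum_{k\in\mathbb Z^2}|\widehat w_k|$ at $|k|=e^N$. Apply the Cauchy--Schwarz inequality to each part, using $\sum_{|k|\le e^N}(1+|k|^2)^{-1}\lesssim N$ and $\sum_{|k|>e^N}(1+|k|^2)^{-2}\lesssim e^{-2N}$.
\end{proof}

The second lemma concerns the function $B_\vartheta:\mathbb R^2\to\mathbb R^2$ from \eqref{drag}.

\begin{lemma}[The drag]\label{draglemma}
For every $\vartheta$, the map $B=B_\vartheta$ is of class $C^1$, and
\begin{equation}\label{Blip}
|B'(v)|\lesssim|v|,\qquad|B'(v)-B'(w)|\lesssim|v-w|.
\end{equation}
If $\cos\vartheta\ge\frac13$, then for all $v,\xi\in\mathbb R^2$
\begin{equation}\label{Bsign}
\xi\cdot B'(v)\xi\ge0,\qquad\xi\cdot B(v-\xi)\le\xi\cdot B(v).
\end{equation}
\end{lemma}

\begin{proof}
The map $B$ is positively homogeneous of degree two and smooth away from the origin. Hence it is $C^1$ with $B'(0)=0$, and $B''$ is bounded away from the origin. This gives \eqref{Blip}.

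For $v\ne0$ put $n=v/|v|$ and write $\xi=an+bn^\perp$. The derivative of $v\mapsto|v|v$ in the direction $\xi$ is $|v|(2an+bn^\perp)$, so
\[
\xi\cdot B'(v)\xi=|v|\big[(2a^2+b^2)\cos\vartheta+ab\sin\vartheta\big].
\]
This is nonnegative, since $2a^2+b^2\ge2\sqrt2\,|ab|$, and $|\sin\vartheta|\le2\sqrt2\cos\vartheta$ when $\cos\vartheta\ge\frac13$. Finally, $\xi\cdot[B(v)-B(v-\xi)]=\int_0^1\xi\cdot B'(v-s\xi)\xi\ds\ge0$.
\end{proof}

\section{Global solutions in \texorpdfstring{$W^{1,4}\times W^{2,4}$}{W14 x W24}}\label{sec:global}

From now on we assume the hypotheses of Theorem \ref{main}.

\subsection{The system as an ordinary differential equation}

Set
\[
\tau\coloneqq\sigma+\frac P2\I,\qquad
L\tau\coloneqq\frac4P\Big(\tau-\frac12\Tr\tau\,\I\Big)+\frac1{2P}\Tr\tau\,\I.
\]
The square bracket in \eqref{stress} equals $L\tau$, and
\begin{equation}\label{Lsign}
\tau:L\tau=\frac4P\Big|\tau-\frac12\Tr\tau\,\I\Big|^2+\frac1{2P}(\Tr\tau)^2\ge0.
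\end{equation}
Collect the unknowns in $z=(u,\tau)$ and the forcing in $d=(U_a,U_w,\nabla H_0)$, and write $f=c_a\rho_aB_\phi(U_a)-g\nabla H_0$. System \eqref{sys} becomes
\begin{equation}\label{ode}
\partial_tz=F(z,d)\coloneqq
\begin{pmatrix}
\nabla\cdot\tau+\Omega u^\perp+c_w\rho_wB_\theta(U_w-u)+f\\[1mm]
A^{-1}\big[D(u)-|D(u)|L\tau\big]
\end{pmatrix},
\qquad z(0)=z_0\coloneqq\Big(u_0,\sigma_0+\frac P2\I\Big).
\end{equation}
We work in the spaces
\[
X_p\coloneqq W^{1,p}(\T;\mathbb R^2)\times W^{2,p}(\T;\mathbb R^{2\times2}),\qquad p=2,4.
\]
By \ref{sobolev}, we have $H^2\times H^3\subset X_4\subset X_2=H^1\times H^2$ and $d\in C([0,T];W^{1,4})$.

\begin{lemma}[Lipschitz estimate]\label{lipschitz}
Let $R\ge1$, and suppose that $\norm{z_j}_{X_4}\le R$ and $\norm{d_j}_{W^{1,4}}\le R$ for $j=1,2$. Then, for $p=2$ and $p=4$,
\[
\norm{F(z_1,d_1)-F(z_2,d_2)}_{X_p}\lesssim R\,\big(\norm{z_1-z_2}_{X_p}+\norm{d_1-d_2}_{W^{1,p}}\big).
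\]
\end{lemma}

\begin{proof}
The linear terms are bounded in these norms, by \ref{elliptic}. It remains to estimate the differences of the two drag terms in $W^{1,p}$ and, by \ref{elliptic} again, the difference of $|D(u)|L\tau$ in $L^p$. Let $(B,v)$ stand for either $(B_\theta,U_w-u)$ or $(B_\phi,U_a)$. The chain rule, \eqref{Blip} and the triangle inequality give, almost everywhere,
\begin{equation}\label{pointwise}
\begin{aligned}
|B(v_1)-B(v_2)|&\lesssim(|v_1|+|v_2|)\,|v_1-v_2|,\\
|\nabla[B(v_1)-B(v_2)]|&\lesssim|v_1|\,|\nabla(v_1-v_2)|+|\nabla v_2|\,|v_1-v_2|,\\
\big||D(u_1)|L\tau_1-|D(u_2)|L\tau_2\big|&\lesssim|\tau_1|\,|\nabla(u_1-u_2)|+|\nabla u_2|\,|\tau_1-\tau_2|.
\end{aligned}
\end{equation}
Every term on the right has the form $|a||b|$, $|a||\nabla b|$ or $|\nabla a||b|$, where $\norm a_{W^{1,4}}\lesssim R$ and $b$ is one of the differences. Its $L^p$ norm is at most $CR\norm b_{W^{1,p}}$. For the first two forms, use $\norm a_{L^\infty}\lesssim R$. For the third, use the bound $\norm{\nabla a}_{L^4}\norm b_{L^4}$ if $p=2$ and $\norm{\nabla a}_{L^4}\norm b_{L^\infty}$ if $p=4$, together with \ref{sobolev}.
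\end{proof}

Since $F(0,0)=0$, the case $p=4$ shows that \ref{picard} applies to $\Phi(t,z)=F(z,d(t))$ in $X_4$. The pairs with symmetric $\tau$ form a closed subspace of $X_4$, which contains $z_0$ and is mapped into itself by $\Phi(t,\cdot)$. We apply \ref{picard} in this subspace, and obtain a maximal $C^1$ solution $z=(u,\tau)$ of \eqref{ode} with $\tau$ symmetric.

\subsection{Global estimates}

Let $[0,S]\subset[0,T]$ be a compact interval on which $z$ exists. As $z\in C^1([0,S];X_4)$, the computations below need no approximation. Note that $f$ and $U_w$ are bounded by $C$ in $W^{1,4}$, and hence in $L^\infty$.

\smallskip
\noindent\textbf{Energy estimate.}
The momentum equation, the identity $u\cdot u^\perp=0$ and the second inequality in \eqref{Bsign} give
\begin{equation}\label{p1}
u\cdot\partial_tu\le u\cdot(\nabla\cdot\tau)+C|u|.
\end{equation}
The stress equation and \eqref{Lsign} give $\tau:\partial_tA\tau\le\tau:D(u)$. Since $\tau$ is symmetric, the integral of $u\cdot(\nabla\cdot\tau)+\tau:D(u)$ vanishes. Thus the energy
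\[
E\coloneqq1+\norm u_{L^2}^2+\mathcal E^{-1}\big(\norm\tau_{L^2}^2+\alpha^2\norm{\nabla\tau}_{L^2}^2\big)
\]
satisfies $E'\lesssim\sqrt E$, and therefore
\begin{equation}\label{energy}
\norm{\tau(t)}_{H^1}\lesssim1+T\qquad\text{on }[0,S].
\end{equation}

\smallskip
\noindent\textbf{$X_4$-estimate.}
By \ref{elliptic}, the $C^1$ function
\[
Y\coloneqq1+\norm u_{L^4}^4+\sum_{i=1}^2\norm{\partial_iu}_{L^4}^4+\norm{A\tau}_{L^4}^4
\]
is comparable to $1+\norm z_{X_4}^4$. Differentiating the momentum equation once, we find
\[
\partial_t\partial_iu=\partial_i(\nabla\cdot\tau+f)+\Omega\,\partial_iu^\perp+c_w\rho_wB_\theta'(U_w-u)\,(\partial_iU_w-\partial_iu).
\]
Take the scalar product with $\partial_iu$. The Coriolis term vanishes, and the term $-\partial_iu\cdot B_\theta'(U_w-u)\partial_iu$ is nonpositive by \eqref{Bsign}. Hence
\begin{equation}\label{p2}
\partial_iu\cdot\partial_t\partial_iu\le C|\partial_iu|\,\big(|\nabla^2\tau|+|\nabla f|+|U_w-u|\,|\nabla U_w|\big).
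\end{equation}
The expression in brackets has $L^4$ norm at most $CY^{1/4}$, since $\norm u_{L^\infty}\lesssim Y^{1/4}$. The stress equation gives
\begin{equation}\label{p3}
A\tau:\partial_tA\tau\le C|A\tau|\,(1+|\tau|)\,|\nabla u|.
\end{equation}
Multiply \eqref{p1}, \eqref{p2} and \eqref{p3} by $|u|^2$, $|\partial_iu|^2$ and $|A\tau|^2$ respectively, integrate over $\T$ and add. H\"older's inequality yields
\begin{equation}\label{Yineq}
Y'\le C\,(1+\norm\tau_{L^\infty})\,Y.
\end{equation}

Now let $N\coloneqq1+\max_{[0,S]}\log Y$, which is finite and at least $1$. On $[0,S]$ we have $\norm\tau_{H^2}\lesssim Y^{1/4}\le e^N$, so Lemma \ref{BG} and \eqref{energy} give $\norm\tau_{L^\infty}\lesssim(1+T)\sqrt N$. Then \eqref{Yineq} implies $(\log Y)'\le C(1+T)\sqrt N$. Integrating in time, we obtain
\[
N\lesssim(1+T)^2\sqrt N,\qquad\text{that is,}\qquad N\lesssim(1+T)^4.
\]
This bound does not depend on $S$. By \ref{picard}, the solution exists on all of $[0,T]$. Enlarging $C$ so as to cover the forcing as well, we have
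\begin{equation}\label{R}
\norm{z(t)}_{X_4}+\norm{d(t)}_{W^{1,4}}\le R\coloneqq\exp\big(C(1+T)^4\big),\qquad0\le t\le T.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\noindent\textbf{Uniqueness and stability.}
Every strong solution defines a function $z\in C([0,T];X_4)$ that solves \eqref{ode} in the sense of distributions. By Lemma \ref{lipschitz}, the right-hand side of \eqref{ode} is continuous in time with values in $X_4$, so $z\in C^1([0,T];X_4)$. By the uniqueness in \ref{picard}, applied in the whole of $X_4$, it is the solution constructed in Section \ref{sec:global}.

Let $z_1,z_2\in C^1([0,T];X_4)$ be solutions with forcings $d_1,d_2$, both obeying \eqref{R}, and put
\[
\psi(t)\coloneqq\norm{z_1(t)-z_2(t)}_{X_2}+\norm{d_1-d_2}_{C([0,T];H^1)}.
\]
Lemma \ref{lipschitz} with $p=2$ gives $\norm{\partial_t(z_1-z_2)}_{X_2}\le CR\psi$. Hence $\psi(t)\le\psi(0)+CR\int_0^t\psi\ds$, and Gr\"onwall's inequality yields
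\begin{equation}\label{stability}
\norm{(z_1-z_2)(t)}_{X_2}+\norm{\partial_t(z_1-z_2)(t)}_{X_2}\le K\psi(0),\qquad K\coloneqq(1+CR)e^{CRT},
\end{equation}
for all $t\in[0,T]$. For $d_1=d_2$ this is the asserted Lipschitz dependence on the initial data.

\smallskip
\noindent\textbf{Regularity.}
The map $F$ commutes with translations. Thus $z^h$ solves \eqref{ode} with forcing $d^h$ and initial value $z_0^h$, and it obeys \eqref{R}. Apply \eqref{stability} to the pair $z^h,z$. Since $z_0\in H^2\times H^3$ and $d\in C([0,T];H^2)$, fact \ref{quotients} gives $\psi(0)\lesssim|h|$, and so
\[
\norm{z(t)^h-z(t)}_{X_2}+\norm{(\partial_tz(t))^h-\partial_tz(t)}_{X_2}\lesssim K|h|.
\]
Comparing $z$ in \eqref{stability} with the zero solution, which has zero forcing, we also get $\norm{z(t)}_{X_2}+\norm{\partial_tz(t)}_{X_2}\lesssim K$. By \ref{quotients} again,
\begin{equation}\label{final}
\norm{z(t)}_{H^2\times H^3}+\norm{\partial_tz(t)}_{H^2\times H^3}\lesssim K,\qquad0\le t\le T.
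\end{equation}

The function $\partial_tz$ is continuous in $X_2$ and bounded in the separable Hilbert space $H^2\times H^3$. It is therefore weakly continuous in the latter space, and belongs to $L^\infty((0,T);H^2\times H^3)$. It follows that $z(t)=z_0+\int_0^t\partial_tz\ds$ is Lipschitz continuous with values in $H^2\times H^3$. So $(u,\sigma)=(u,\tau-\frac P2\I)$ is a strong solution, and $\sigma$ is symmetric. Finally, \eqref{final} and the definitions of $K$ and $R$ give \eqref{mainbound}, after enlarging $C$. \qed

\section{Discussion and conclusion}\label{sec:discussion}

The proof consists of one Lipschitz estimate and two differential inequalities. It uses one standard tool that is not needed in \cite{BLTT}, namely elliptic regularity in $L^4$. Two extensions follow from the same argument.

\paragraph{Other strain rates}
Theorem \ref{main} remains true if $|D(u)|$ in \eqref{stress} is replaced by $\mathcal D(D(u))$, where $\mathcal D$ is any nonnegative, globally Lipschitz function on matrices. The constants then depend on $\mathcal D(0)$ and on the Lipschitz constant of $\mathcal D$. The only changes in the proof are that $|\nabla u_2|$ becomes $1+|\nabla u_2|$ in \eqref{pointwise}, and $|\nabla u|$ becomes $1+|\nabla u|$ in \eqref{p3}. This covers Hibler's original strain rate, its cutoff from below, and the regularisation $\sqrt{|D(u)|^2+\epsilon^2}$. In particular it gives \cite[Corollary 1.4]{BLTT}.

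\paragraph{Rougher data}
Section \ref{sec:global} uses only that $u_0\in W^{1,4}$, that $\sigma_0\in W^{2,4}$ is symmetric, and that $U_a,U_w,\nabla H_0\in C([0,T];W^{1,4})$. For such data, and $\cos\theta\ge\frac13$, system \eqref{sys} therefore has a unique solution in $C^1([0,T];W^{1,4}\times W^{2,4})$. It satisfies the bound \eqref{R}, with $C$ depending on the parameters and on these weaker norms of the data.

\end{document}
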